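\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{cond}{Condition}
\newtheorem{assume}{Assumption}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\norms}[1]{\|#1\|_{\mathcal{A}}}
\newcommand{\Sa}{\mathcal{S}_a}
\newcommand{\Sw}{\mathcal{S}_w}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Necessary and Sufficient Non-uniform Small-gain Conditions for Systems with Unstable Invariant Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study feedback loops formed by an input-to-state stable, contracting system and a wandering system with a monotone output. The non-uniform small-gain theorem of Tyukin, Steur, Nijmeijer and van Leeuwen gives a set of initial conditions from which such a loop stays bounded. We determine the largest set that input-state estimates can guarantee, for general nonlinear gains and decay rates. It consists of the initial data for which one explicit delay equation has a global positive solution. From any other data, some smooth autonomous contracting system of dimension at most two, obeying the same estimates, produces an unbounded trajectory. We also give a necessary and sufficient condition for the set to be non-empty, and reduce it to one inequality when the gains are power laws. For exponential contraction the known constant $1/16$ is replaced by the optimal constant $0.1303\ldots$. If the contracting system is $\mathcal{C}^1$ and autonomous and contracts to a point, and the set may depend on the system, the optimal constant is $1/4$.
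\end{abstract}

{\bf Keywords:} non-uniform convergence, weakly attracting sets, small-gain theorems, converse theorems, delay equations

\section{Notation}

We write $\Real_+=[0,\infty)$ and $(a)_+=\max\{a,0\}$. The class $\mathcal{K}$ consists of the continuous, strictly increasing functions on $\Real_+$ that vanish at zero. The class $\mathcal{KL}$ consists of the continuous functions $\beta$ on $\Real_+^2$ such that $\beta(\cdot,t)\in\mathcal{K}$ for each $t$, and $\beta(r,\cdot)$ is non-increasing and tends to zero for each $r$.

The Euclidean distance from $x$ to a set $\mathcal{A}$ is $\norms{x}$, and $\|u\|_{\infty,[s,t]}$ is the supremum of $|u|$ on $[s,t]$. Inputs are measurable and locally bounded. A {\it cutoff} is a $\mathcal{C}^\infty$ function with values in $[0,1]$. Given a closed set inside an open set, there is a cutoff that equals one on the first and is supported in the second.

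\section{Introduction}

Search and adaptation algorithms often contain a variable that moves in one direction for as long as an error is non-zero. The target set of such an algorithm is usually unstable in the sense of Lyapunov, since a trajectory that overshoots cannot return. It can still attract a set of positive measure, and is then weakly attracting in the sense of Milnor \cite{Milnor}. Observers for nonlinearly parameterized systems have been designed on this principle \cite{TSNL13}.

The classical small-gain theorems \cite{Zames,JTP} do not cover these loops, because the searching part has infinite gain. Tyukin, Steur, Nijmeijer and van Leeuwen \cite{TSNL} proved a substitute that uses only input-state estimates of the two parts. Their theorem asks for three auxiliary sequences and a factorization of one of the gains, and it returns a trapping region. Suppose that the stable part contracts like $e^{-\lambda t}$ and has gain $c$, and that the searching part integrates with gain $D$. Then their region is non-empty if $cD/\lambda\le 1/16$.

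Gorban, Tyukin, Steur and Nijmeijer \cite{GTSN} later gave conditions for boundedness and for escape that use differential inequalities for a Lyapunov function in place of input-state estimates. Gorban, Tyukin and Nijmeijer \cite{GTN} showed by this method that one particular planar system has the exact threshold $1/4$. These works do not decide how much of the gap between $1/16$ and $1/4$ is inherent in the input-state description. More generally, they do not identify the best region that this description allows.

We answer both questions. We find the largest trapping region (Theorem \ref{thm:region}) and the exact condition for it to be non-empty (Theorem \ref{thm:exist}). For power-law gains the condition becomes a single inequality (Theorem \ref{thm:power}). In the exponential case it reads $cD/\lambda\le0.1303\ldots$, and beyond this value there is a globally Lipschitz planar loop in which every trajectory other than an equilibrium is unbounded (Theorem \ref{thm:linear}).

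From \cite{TSNL} we take the setting and the idea of bounding the time that the monotone output needs to pass between two levels. We apply this idea to all pairs of levels at once. The resulting comparison argument is related to the theory of positive solutions of delay equations, with its generalized characteristic equation and Myshkis' constant $1/e$; see \cite{GL}. Proving necessity by constructing a worst-case system is also the approach of converse small-gain theorems for stable loops \cite{IJ,KS}.

Section 3 states the assumptions and Section 4 the results. Section 5 compares them with the earlier conditions, Section 6 gives examples, and Section 7 concludes. All proofs are in the Appendix.

\section{Problem Formulation}

Consider a system $\Sa$ with input $u_a$ and state $x\in\Real^n$, and a system $\Sw$ with input $u_w\ge0$, state $z$ and scalar output $h(z)$. The set $\mathcal{A}\subset\Real^n$ is compact.

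\begin{assume}[Contracting dynamics]\label{as:a}
There are $\beta\in\mathcal{KL}$, with $\beta(r,0)\ge r$, and $\kappa\in\mathcal{K}$ such that, for all inputs and initial states,
\begin{equation}\label{eq:iss}
\norms{x(t)}\le\beta(\norms{x(s)},t-s)+\kappa(\|u_a\|_{\infty,[s,t]}),\qquad 0\le s\le t .
\end{equation}
\end{assume}

\begin{assume}[Wandering dynamics]\label{as:w}
There is $\gamma\in\mathcal{K}$ such that
\[
0\le h(z(s))-h(z(t))\le\int_s^t\gamma(u_w(\sigma))\,d\sigma,\qquad 0\le s\le t .
\]
\end{assume}

The systems of \cite{TSNL} satisfy these assumptions with $\kappa(u)=cu$. We need neither the factorization of $\gamma$ nor the lower integral bound assumed there.

The loop is closed by $u_a=h(z)$ and $u_w=\norms{x}$. With $y(t)=\norms{x(t)}$ and $h(t)=h(z(t))$, a trajectory of the interconnection satisfies
\begin{equation}\label{eq:loop}
\begin{split}
y(t)&\le\beta(y(s),t-s)+\kappa(\|h\|_{\infty,[s,t]}),\\
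0&\le h(s)-h(t)\le\int_s^t\gamma(y(\sigma))\,d\sigma,\qquad 0\le s\le t.
\end{split}
\end{equation}
Here $y$ is measurable and locally bounded, so $h$ is locally Lipschitz. Trajectories are taken to be defined on $\Real_+$.

\begin{defn}
A trajectory is {\rm trapped} if $h(t)>0$ for all $t\ge0$.
\end{defn}

Along a trapped trajectory $y$ is bounded and $h$ decreases to a limit $h_\infty\in[0,h(0)]$. Taking $s=t/2$ in (\ref{eq:loop}) gives $\limsup y(t)\le\kappa(h_\infty)$. Trapping therefore implies the conclusion of \cite[Theorem 1]{TSNL}. We ask which initial values $(y(0),h(0))$ force trapping when only $\beta$, $\kappa$ and $\gamma$ are known.

To show that our answer cannot be improved we construct differential equations that obey (\ref{eq:iss}). This requires that $\beta$ should not decay faster than a differential equation can.

\begin{assume}[Realizability]\label{as:r}
There is a locally Lipschitz $L:\Real_+\to\Real_+$ with $L(0)=0$ such that the flow $\phi_t$ of $\dot r=-L(r)$ satisfies $\phi_t(r)\le\beta(r,t)$ for all $r,t\ge0$.
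\end{assume}

Assumption \ref{as:r} is used only for converse statements. It holds as soon as one locally Lipschitz system $\dot x=f(x,u)$ satisfies (\ref{eq:iss}) with $\mathcal{A}=\{0\}$: take $L(r)=\max_{\|x\|\le r}\|f(x,0)\|$. In all counterexamples $\mathcal{A}=\{0\}$ and the wandering system is the integrator
\begin{equation}\label{eq:int}
\dot z=-\gamma(\|x\|),\qquad h(z)=z\in\Real .
\end{equation}

\section{Main Results}

\subsection{The largest trapping region}

Fix $y_0\ge0$ and $h_0>0$. For a continuous function $Y\ge0$ put
\[
H(t)=h_0-\int_0^t\gamma(Y(s))\,ds ,
\]
and, as long as $H>0$,
\begin{equation}\label{eq:F}
\mathcal{F}[Y](t)=\min\Big\{\beta(y_0,t)+\kappa(h_0),\ \min_{0\le s\le t}\big[\beta(Y(s),t-s)+\kappa(H(s))\big]\Big\}.
\end{equation}
This is the best bound on the present that (\ref{eq:loop}) extracts from the past. The equation $Y=\mathcal{F}[Y]$ is a delay equation, because the minimum is never attained at $s$ close to $t$. It can be solved by explicit steps.

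\begin{lem}\label{lem:ext}
The equation $Y=\mathcal{F}[Y]$ has a unique maximal continuous solution with $H>0$. It is defined on an interval $[0,t^*)$, where $t^*=t^*(y_0,h_0)\in(0,\infty]$. The function $Y$ is non-increasing, and $H(t)\to0$ as $t\to t^*$. Under Assumption \ref{as:r}, $Y(t)\ge\phi_t(\kappa(h_0))$.
\end{lem}

We call this solution the {\it extremal} and set
\[
\Omega^*=\{(y_0,h_0)\ |\ y_0\ge0,\ h_0>0,\ t^*(y_0,h_0)=\infty\}.
\]
To verify that a point lies in $\Omega^*$, an inequality will be enough.

\begin{defn}
A {\rm barrier} for $(y_0,h_0)$ is a continuous function $Y\ge0$ on $\Real_+$ such that $H(t)>0$ and $Y(t)\ge\mathcal{F}[Y](t)$ for all $t\ge0$.
\end{defn}

A barrier satisfies $Y\ge\kappa(H)$. Hence $\dot H\le-\gamma(\kappa(H))<0$, and $H$ maps $\Real_+$ bijectively onto $(0,h_0]$.

\begin{thm}[Exact non-uniform small-gain theorem]\label{thm:region}
Let $y_0\ge0$ and $h_0>0$.

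1) The point $(y_0,h_0)$ belongs to $\Omega^*$ if and only if it has a barrier. In that case, under Assumptions \ref{as:a} and \ref{as:w}, every trajectory with $y(0)\le y_0$ and $h(0)=h_0$ is trapped. For any barrier it satisfies
\begin{equation}\label{eq:comp}
h(t)\ge H(t),\qquad y(t)\le Y\big(H^{-1}(h(t))\big),\qquad t\ge0 .
\end{equation}

2) Let $(y_0,h_0)\notin\Omega^*$ and let Assumption \ref{as:r} hold. Then there is a $\mathcal{C}^\infty$ system $\dot x=f(x,u)$ of dimension $n\le2$ that satisfies Assumption \ref{as:a} and whose interconnection with (\ref{eq:int}) has a solution with
\[
\|x(0)\|=y_0,\qquad z(0)=h_0,\qquad z(t)\to-\infty .
\]
\end{thm}

Thus, under Assumption \ref{as:r}, every region with $h_0>0$ on which boundedness follows from the estimates alone is contained in $\Omega^*$. This remains so if one admits only smooth autonomous contracting systems. Note also that escape can be recognized in finitely many steps. By Lemma \ref{lem:ext}, $t^*<\infty$ if and only if $H(t)<\int_t^\infty\gamma(\phi_s(\kappa(h_0)))\,ds$ for some $t<t^*$.

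\subsection{Existence of a trapping region}

The next condition does not involve initial data.

\begin{cond}[Small gain]\label{cond:sg}
There is a continuous non-increasing function $\psi>0$ on $\Real_+$ such that $\Psi(t)=\int_t^\infty\gamma(\psi(s))\,ds$ is finite and, for all sufficiently large $t$,
\begin{equation}\label{eq:sg}
\min_{0\le s\le t}\big[\beta(\psi(s),t-s)+\kappa(\Psi(s))\big]\le\psi(t).
\end{equation}
\end{cond}

\begin{thm}\label{thm:exist}
1) If Condition \ref{cond:sg} holds, there is $\bar h>0$ such that, for each $h'\in(0,\bar h)$, the set $\Omega^*$ contains a rectangle $[0,y']\times[h',\bar h]$ with $y'>0$. If the condition fails, $\Omega^*$ is empty.

2) Suppose that Condition \ref{cond:sg} fails, that Assumption \ref{as:r} holds, and that $\gamma$ is locally Lipschitz. Then there is a scalar system $\dot x=f(t,x,u)$, of class $\mathcal{C}^\infty$ in $(x,u)$ and piecewise constant in $t$, that satisfies Assumption \ref{as:a} and whose interconnection with (\ref{eq:int}) has $z(t)\to-\infty$ for almost every $(x(0),z(0))\in\Real^2$.
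\end{thm}

In the first case the trapped initial states have non-empty interior, provided that $h(\cdot)$ is continuous and takes a value in $(0,\bar h)$. In the second case one single system has no bounded weakly attracting set at all. So allowing the trapping region to depend on the system does not enlarge the range of admissible gains.

\subsection{Systems with power-law gains}

Let $\alpha\ge0$ and $\nu,c,D>0$, and suppose that $\beta\in\mathcal{KL}$ and the gains have the form
\begin{equation}\label{eq:power}
\beta(r,t)=r\,b(r^\alpha t),\qquad \kappa(u)=c\,u^{1/\nu},\qquad \gamma(y)=D\,y^{\alpha+\nu}.
\end{equation}
Let $E_\mu$ solve $\dot E=-\mu E^{1+\alpha}$, $E(0)=1$. Thus $E_\mu(T)=e^{-\mu T}$ if $\alpha=0$, and $E_\mu(T)=(1+\alpha\mu T)^{-1/\alpha}$ otherwise. In this subsection we assume that $b\ge E_\Lambda$ for some $\Lambda>0$, which gives Assumption \ref{as:r} with $L(r)=\Lambda r^{1+\alpha}$.

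\begin{thm}\label{thm:power}
For the data (\ref{eq:power}), Condition \ref{cond:sg} holds if and only if
\begin{equation}\label{eq:Gamma}
D\,c^\nu\le\Gamma,\qquad\text{where}\quad \Gamma=\nu\max_{\mu,T>0}\ \mu\,\big(E_\mu(T)-b(T)\big)_+^{\nu}>0 .
\end{equation}
\end{thm}

The exponent $\alpha+\nu$ is the only one for which constants matter. Indeed, Condition \ref{cond:sg} depends on $\gamma$ only near zero, and it persists when $\gamma$ is decreased. So for $\gamma(y)=Dy^k$ it holds for every $D$ if $k>\alpha+\nu$, and for no $D$ if $k<\alpha+\nu$.

The case $\alpha=0$, $\nu=1$ is that of \cite[Corollaries 2 and 3]{TSNL}. Here the worst-case system can be chosen autonomous.

\begin{thm}\label{thm:linear}
Let $\beta(r,t)=r\,b(t)$, $\kappa(u)=cu$ and $\gamma(y)=Dy$, so that
\[
\Gamma=\max_{\mu,T>0}\ \mu\big(e^{-\mu T}-b(T)\big).
\]

1) If $cD\le\Gamma$, choose $\mu,T>0$ with $cD\le\mu(e^{-\mu T}-b(T))$. Then $\Omega^*$ contains the cone
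\begin{equation}\label{eq:cone}
y_0\le h_0\min_{0\le t\le T}\frac{\mu e^{-\mu t}/D-c}{b(t)},\qquad h_0>0,
\end{equation}
whose slope is positive. Trajectories that start in it satisfy $y(t)\le\mu h(t)/D$ and $h(t)\ge h_0e^{-\mu t}$.

2) If $cD>\Gamma$, there is a globally Lipschitz $g:\Real^2\to\Real$ such that $\dot x=g(x,u)$ satisfies Assumption \ref{as:a} and every solution of
\[
\dot x=g(x,z),\qquad \dot z=-D|x|
\]
with $x(0)\ne0$ has $z(t)\to-\infty$.
\end{thm}

\section{Discussion}

\subsection{Relation to the earlier small-gain condition}

For linear gains, \cite[Corollary 3]{TSNL} requires $cD\,\mathcal{G}<1$, where
\[
\mathcal{G}=b^{-1}\Big(\frac dk\Big)\frac{k}{k-1}\Big(b(0)\Big(1+\frac{k}{1-d}\Big)+1\Big)
\]
for some $d\in(0,1)$ and $k>1$. For $b(t)=Ce^{-\lambda t}$ with $C\ge1$, maximizing over $T$ in Theorem \ref{thm:linear} gives
\[
\Gamma=\lambda\max_{0<\mu<1}\ \mu(1-\mu)\,(\mu/C)^{\mu/(1-\mu)} .
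\]
If $C=1$, the maximum is attained at the root $\mu\approx0.3942$ of $-\mu\ln\mu=(1-\mu)^2$. Then $\Gamma\approx0.1303\lambda\approx\lambda/7.67$, whereas the best value of $1/\mathcal{G}$ is about $\lambda/15.69$.

The improvement grows without bound with the overshoot $C$. We have $1/\mathcal{G}\le\lambda/(C\ln C)$, while
\[
\Gamma\sim\frac{\lambda}{e\ln C}\qquad (C\to\infty).
\]
For the upper bound, only $T>\lambda^{-1}\ln C$ contributes, and $\mu e^{-\mu T}\le1/(eT)$. For the lower bound, take $\mu=1/T$ and $\lambda T=\ln C+\ln\ln C$. This is the constant $1/e$ of a pure delay of length $\lambda^{-1}\ln C$.

\subsection{Differentiable contracting systems}

By \cite{GTN}, the origin of
\begin{equation}\label{eq:lin}
\dot x=-\lambda x+\lambda c z,\qquad \dot z=-D|x|
\end{equation}
is weakly attracting exactly when $cD\le\lambda/4$. Theorem \ref{thm:linear} shows that this constant cannot be derived from (\ref{eq:iss}). The obstruction is a failure of differentiability at the origin, as we see by combining the invariant cone of \cite{GTN} with a change of variables.

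\begin{prop}\label{prop:c1}
Let $\dot x=f(x,u)$, $f\in\mathcal{C}^1$, satisfy Assumption \ref{as:a} with $\mathcal{A}=\{0\}$, $\beta(r,t)=re^{-\lambda t}$ and $\kappa(u)=cu$. Let Assumption \ref{as:w} hold with $\gamma(y)=Dy$, and let $cD<\lambda/4$. Then there are $v\in\Real^n$ and $\bar h>0$ such that all trajectories that start in the set $\{0<h\le\bar h,\ \|x-vh\|\le ch\}$ are trapped.
\end{prop}

The constant $1/4$ is optimal by (\ref{eq:lin}). The proposition also shows that $g$ in Theorem \ref{thm:linear} cannot in general be taken in $\mathcal{C}^1$. It does not conflict with part 2 of Theorem \ref{thm:region}, since $v$ and $\bar h$ depend on $f$.

\section{Examples}

{\it Example 1.} Let $\beta(r,t)=re^{-t}$, $\kappa(u)=u$ and $\gamma(y)=y/8$. The condition $cD\,\mathcal{G}<1$ fails. In Theorem \ref{thm:linear} take $\mu=1/2$ and $T=2\ln2$, so that $\mu(e^{-\mu T}-e^{-T})=1/8$. The slope in (\ref{eq:cone}) is $\min_{1\le\sigma\le2}(4\sigma-\sigma^2)=3$. Hence every trajectory with $h(0)>0$ and $y(0)\le3h(0)$ is trapped and obeys $y\le4h$. If $1/8$ is replaced by $1/7$, part 2 of the theorem gives a loop whose only bounded trajectories are equilibria.

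\medskip
{\it Example 2.} Let $\beta(r,t)=r/(1+rt)$, $\kappa(u)=cu$ and $\gamma(y)=Dy^2$. Since $\beta(r,T)/\beta(r,0)\to1$ as $r\to0$, there is no uniform contraction factor below one, and Conditions 1--3 of \cite{TSNL} cannot be met for any $D$. Theorem \ref{thm:power} applies with $\alpha=\nu=1$ and $b=E_1$. For fixed $\mu=\sigma^2<1$ the best $T$ is $1/\sigma$, and so
\[
\Gamma=\max_{0<\sigma<1}\frac{\sigma^2(1-\sigma)}{1+\sigma}=\frac{5\sqrt5-11}{2}\approx0.0902 .
\]
A trapping region is guaranteed if and only if $cD\le(5\sqrt5-11)/2$.

\section{Conclusion}

We have determined which initial data are trapped by virtue of input-state estimates alone, and for which gains such data exist. The sufficient conditions hold under weaker hypotheses than those of \cite{TSNL}, and their necessity is witnessed by ordinary differential equations of low dimension. One limitation remains. For nonlinear gains, the single system of Theorem \ref{thm:exist} that loses almost all trajectories is time-varying. We obtained an autonomous one only for linear gains, and Proposition \ref{prop:c1} shows that an autonomous one with $\mathcal{A}=\{0\}$ cannot in general be smooth.

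\section{Appendix}

{\it Proof of Lemma \ref{lem:ext}.} Put $M=\beta(y_0,0)+\kappa(h_0)$. Each term in (\ref{eq:F}) is non-increasing in $t$, and the range of $s$ grows with $t$. So every solution is non-increasing. Also $Y(0)=M$, since the term with $s=t$ exceeds $Y(t)$.

Suppose that the solution is known on $[0,a]$, $a\ge0$, and that $H(a)\ge\underline h>0$. Choose $\delta>0$, depending only on $\underline h$ and $M$, such that
\[
\delta\gamma(M)\le\underline h/2,\qquad \beta(r,\delta)+\kappa(\underline h/2)>r\quad\text{for all } r\in[0,M].
\]
For any non-increasing continuation of $Y$, and $a\le s\le t\le a+\delta$, we have
\[
\beta(Y(s),t-s)+\kappa(H(s))>Y(s)\ge Y(t).
\]
Such a continuation therefore solves the equation on $[a,a+\delta]$ if and only if
\begin{equation}\label{eq:step}
Y(t)=\min\Big\{\beta(y_0,t)+\kappa(h_0),\ \min_{0\le s\le a}\big[\beta(Y(s),t-s)+\kappa(H(s))\big]\Big\}.
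\end{equation}
The right-hand side is known. It is continuous and non-increasing, and it equals $Y(a)$ at $t=a$. This proves existence and uniqueness for as long as $H$ stays away from zero.

If $t^*=\infty$, then $H\to0$ because $\dot H\le-\gamma(\kappa(H))$. The lower bound on $Y$ passes from one step to the next by (\ref{eq:step}), since $\kappa(h_0)\ge\phi_t(\kappa(h_0))$ and $\beta(\phi_s(r),t-s)\ge\phi_t(r)$. \hfill$\square$

\bigskip
{\it Proof of Theorem \ref{thm:region}, part 1.} Let $Y$ be a barrier. Let $(y,h)$ satisfy (\ref{eq:loop}) on an interval $[0,T)$, $T\le\infty$, with $y(0)\le y_0$ and $h(0)=h_0$. We prove (\ref{eq:comp}) on $[0,T)$.

Wherever $h>0$, put $\tau(t)=H^{-1}(h(t))$. Let $a\le T$ be the largest number such that $h>0$ and $y\le Y(\tau)$ on $[0,a)$. Almost everywhere on $[0,a)$,
\[
0\le\dot\tau=-\dot h/\gamma(Y(\tau))\le1 ,
\]
so $h\ge H$ there. It remains to show that $a=T$.

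Suppose that $a<T$. Then $h(a)\ge H(a)>0$, and $\bar\tau=\tau(a)\le a$. By continuity there is $\delta>0$ with $a+\delta<T$, $h(a+\delta)>0$ and
\[
\beta(Y(\theta),\theta'-\theta)+\kappa(H(\theta))>Y(\theta')\qquad\text{for }\bar\tau\le\theta\le\theta'\le\bar\tau+\delta .
\]
For $\sigma\in[0,\delta]$ define the non-increasing function
\[
\Phi(\sigma)=\min\Big\{\beta(y_0,\bar\tau+\sigma)+\kappa(h_0),\ \inf_{0\le\theta<\bar\tau}\big[\beta(Y(\theta),\bar\tau+\sigma-\theta)+\kappa(H(\theta))\big]\Big\}.
\]
The barrier inequality and the choice of $\delta$ give $\Phi(\sigma)\le Y(\bar\tau+\sigma)$.

Each $\theta<\bar\tau$ equals $\tau(s)$ for some $s<a$. For this $s$ we have $a-s\ge\bar\tau-\theta$, $y(s)\le Y(\theta)$ and $h(s)=H(\theta)$. Applying (\ref{eq:loop}) from these times $s$, and from time $0$, we get $y(a+\sigma)\le\Phi(\sigma)$. Consequently
\[
h(a+\sigma)\ge H(\bar\tau)-\int_0^\sigma\gamma(Y(\bar\tau+\theta))\,d\theta=H(\bar\tau+\sigma).
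\]
Thus $\sigma'=\tau(a+\sigma)-\bar\tau$ lies in $[0,\sigma]$, and
\[
y(a+\sigma)\le\Phi(\sigma)\le\Phi(\sigma')\le Y(\tau(a+\sigma)).
\]
This contradicts the maximality of $a$ and proves (\ref{eq:comp}).

If $t^*=\infty$, the extremal is a barrier. Conversely, let a barrier exist. The extremal pair, with the value of its first component at $t=0$ changed to $y_0$, satisfies (\ref{eq:loop}) on $[0,t^*)$. By (\ref{eq:comp}) its second component cannot tend to zero in finite time. Hence $t^*=\infty$. \hfill$\square$

\bigskip
{\it Proof of Theorem \ref{thm:region}, part 2.} We first perturb the extremal into a smooth path that satisfies the estimates strictly. We then build a vector field that follows this path when the input allows it, and contracts very fast otherwise.

Enlarging $L$ preserves Assumption \ref{as:r}. So we take $L$ smooth, positive for $r>0$, and linear near zero. Let $Y$ be the extremal, with $t^*<\infty$. Choose $m_0>0$ with $4m_0\le\phi_{t^*}(\kappa(h_0))$, and also $4m_0\le y_0$ if $y_0>0$. Put
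\[
m=\phi_{t^*+3}(m_0)<m_0,\qquad h_1=\int_0^1\gamma(\phi_t(m/2))\,dt .
\]
Fix $t_1\in(0,t^*)$ with $H(t_1)<h_1$.

\medskip
{\it Step 1: a strict path.} We claim that there is a smooth function $p>2m_0$ on $[0,t_1]$ such that $q(t)=h_0-\int_0^t\gamma(p(s))\,ds$ satisfies $0<q(t_1)<h_1$ and
\begin{equation}\label{eq:strict}
p(t)<\beta(p(s),t-s)+\kappa(q(s)),\qquad0\le s\le t\le t_1 .
\end{equation}
Moreover, if $y_0=0$ then $\dot p<0$ and $p(0)<\kappa(h_0)$, and if $y_0>0$ then $p(0)=y_0$.

By compactness there are $\delta,\delta'>0$ such that
\[
\beta(Y(s),t-s)+\kappa(H(s))\ge Y(t)+\delta'\qquad\text{for } s,t\in[0,t_1],\ 0\le t-s\le\delta .
\]
Let $\omega$ be a non-decreasing modulus of continuity of $\beta$ in its first argument on $[0,Y(0)]\times[0,t_1]$. Take a continuous, strictly increasing function $\Delta>0$ on $[0,t_1]$ such that $\omega(\Delta(t_1))<\delta'$ and
\[
\omega(\Delta(s))<\Delta(t)\qquad\text{whenever } t-s\ge\delta .
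\]
There are arbitrarily small functions of this kind. Choose their values from right to left on a grid $\{s_i\}$ of mesh at most $\delta/2$, so that $\Delta(s_i)$ and $\omega(\Delta(s_i))$ are less than $\Delta(s_{i+1})$, and interpolate linearly.

For $p=Y-\Delta$ we have $q\ge H$. The right-hand side of (\ref{eq:strict}) is then at least $Y(t)+\delta'-\omega(\Delta(s))$ if $t-s\le\delta$, and at least $Y(t)-\omega(\Delta(s))$ otherwise. In both cases (\ref{eq:strict}) follows. For small $\Delta$ we also have
\[
2m_0<p(t)<\beta(y_0,t)+\kappa(h_0),\qquad 0<q(t_1)<h_1 .
\]
All these inequalities survive a uniformly small change of $p$. Since $Y-\Delta$ is decreasing, we may replace it by a smooth function $p_1$ with $\dot p_1<0$. If $y_0=0$, take $p=p_1$.

If $y_0>0$, then $Y(0)>y_0$, and we may assume that $p_1(0)>y_0$. For small $\sigma>0$ take a smooth $p$ with $p(0)=y_0$, with $y_0\le p\le p_1$ on $[0,\sigma]$, and with $p=p_1$ on $[\sigma,t_1]$. This increases $q$ by an amount that tends to zero with $\sigma$. For $s\ge\sigma$, (\ref{eq:strict}) is inherited from $p_1$. For $s\le\sigma$, its right-hand side is at least $\beta(y_0,t)+\kappa(q(\sigma))$, which exceeds $p_1(t)\ge p(t)$ if $\sigma$ is small. This proves the claim.

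Extend $p$ smoothly beyond $[0,t_1]$. Choose $0<\eps<\min\{1,m_0\}$ so small that on $I=[-\eps,t_1+\eps]$ we have $p>2m_0$ and $q>\eps$, also $\dot p<0$ if $y_0=0$, and
\begin{equation}\label{eq:margin}
p(\tau_2)+\eps\le\beta\big(p(\tau_1)-\eps,\ \tau_2-\tau_1+\eps\big)+\kappa\big(q(\tau_1)-\eps\big)\qquad\text{for }\tau_1\le\tau_2\text{ in }I .
\end{equation}

\medskip
{\it Step 2: two general observations.} Let $K$ be any number with $K\ge4/\eps$ and $K\ge\max_I|\dot p|$. Take a smooth odd function $F$ such that
\[
F\ge L\ \text{ on }\Real_+,\qquad F=L\ \text{ on }[0,m/2],\qquad F(r)\ge K(1+r^2)\ \text{ for }r\ge m .
\]
Under $\dot r\le-F(r)$, every initial value falls below $m$ within time $2/K\le\eps/2$. Put $\eta=h_1-q(t_1)>0$, and fix $0<\rho<\min\{m/2,\kappa(\eta)\}$.

\smallskip
(A) {\it Let $r\ge0$ be absolutely continuous on $[s,t]$, and let $s\le s_1\le s_2\le t$, $\tau_1,\tau_2\in I$ and $U$ satisfy
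\[
s_2-s_1\le\tau_2-\tau_1,\qquad |r(s_i)-p(\tau_i)|\le\eps\ \ (i=1,2),\qquad U\ge q(\tau_1)-\eps .
\]
Suppose that on $[s,s_1]\cup[s_2,t]$ we have $\dot r\le-L(r)$, and $\dot r\le-F(r)$ whenever $r\ge m$. Then $r(t)\le\beta(r(s),t-s)+\kappa(U)$.}

\smallskip
Indeed, $r(s)\ge r(s_1)\ge p(\tau_1)-\eps>m_0$, so $s_1-s\le\eps/2$. If $t-s_2\le\eps/2$, then $t-s\le\tau_2-\tau_1+\eps$ and $r(t)\le p(\tau_2)+\eps$, and (\ref{eq:margin}) gives the result. Otherwise put $s_3=s_2+\eps/2$. Then $r(s_3)\le m$ and $s_3-s\le t^*+3$, so
\[
r(t)\le\phi_{t-s_3}(m)\le\phi_{t-s}(m_0)\le\beta(r(s),t-s).
\]

\smallskip
(B) {\it Let $\dot z=-\gamma(r)$. Suppose that $\dot r\ge-L(r)$ whenever $0<r\le m/2$, and that $\dot r>0$ whenever $0<r\le\rho$ and $z\le-\eta$. If $r=p(t_1)$ and $z\le q(t_1)$ at some instant, then $z\to-\infty$.}

\smallskip
Indeed, a time $\sigma$ after that instant we have $r\ge\phi_\sigma(m/2)$. So after one unit of time $z\le q(t_1)-h_1=-\eta$. From then on $r$ is bounded away from zero.

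\medskip
{\it Step 3: the system for $y_0=0$.} Let $\tau:p(I)\to I$ be the inverse of $p$, and choose $0<h'<h_0$ with $p(0)<\kappa(h')$. Take two cutoffs on $\Real^2$:
\begin{itemize}
\item $\chi$ equals one on $\{x\in p([0,t_1]),\ |u|\ge q(\tau(x))\}$ and is supported in the set $\{x\in\mathrm{int}\,p(I),\ |u|>q(\tau(x))-\eps\}$;
\item $d$ equals one on $\{|x|\le p(0),\ |u|\ge h'\}\cup\{|x|\le\rho,\ |u|\ge\eta\}$ and is supported in the set $\{|x|<\min\{\kappa(|u|),p(0)+1\}\}$.
\end{itemize}
Define
\begin{equation}\label{eq:scalar}
f(x,u)=-F(x)+\chi(x,u)\big[F(x)+\dot p(\tau(x))\big]+N\,d(x,u),
\end{equation}
where $N=N'+\max_{[0,p(0)]}F$ and $N'>2p(0)\gamma(p(0))/(h_0-h')$. The bracket is non-negative, and $xf\le0$ wherever $d=0$. In particular $x$ stays bounded for every input.

We verify (\ref{eq:iss}). Let $U=\|u\|_{\infty,[s,t]}$. We may suppose that $|x(t)|>\kappa(U)$. Since $|x|$ cannot increase while $|x|\ge\kappa(U)$, it follows that on all of $[s,t]$ we have $|x|>\kappa(U)$ and $d=0$, and $|x|$ is non-increasing. If $\chi=0$ almost everywhere on $[s,t]$, then $|x(t)|\le\phi_{t-s}(|x(s)|)$, which suffices. Otherwise let $s_1$ and $s_2$ be the essential infimum and supremum of the set of times at which $\chi>0$. On $[s_1,s_2]$ we have $x\in p(I)$ and $\dot x\le\dot p(\tau(x))$, so $\frac{d}{dt}\tau(x)\ge1$. Now (A) applies with $r=|x|$ and $\tau_i=\tau(x(s_i))$.

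Next we prove a property of the loop (\ref{eq:scalar}), (\ref{eq:int}) that contains the assertion of the theorem for $y_0=0$.

\smallskip
(C) {\it Every solution with $|x(0)|\le p(0)$ and $|z(0)|\ge h_0$ has $z\to-\infty$.}

\smallskip
We have $\dot x\ge N'$ wherever $|x|\le p(0)$ and $|z|\ge h'$. By the choice of $N'$, $x$ reaches $p(0)$ while still $|z|>h'$. It then stays at or above $p(0)$ for as long as $|z|\ge h'$. This settles the case $z(0)<0$.

If $z(0)>0$, there is an instant at which $z=h'$ and $x\ge p(0)$. Put $Q(x)=q(\tau(x))$ on $[p(t_1),p(0)]$, and $Q(x)=h_0$ for $x\ge p(0)$. From that instant on, the inequality $z\le Q(x)$ persists for as long as $x\ge p(t_1)$. Indeed, if $z>Q(x)$ then $x<p(0)$ and $\chi=1$, and since $Q'>0$,
\[
\frac{d}{dt}Q(x)\ge Q'(x)\,\dot p(\tau(x))=-\gamma(x)=\dot z .
\]
So either $x\ge p(t_1)$ forever, in which case $z\to-\infty$, or (B) applies with $r=x$.

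\medskip
{\it Step 4: the system for $y_0>0$.} Now $p$ rises at first, and we use an angle as a clock. Let $P=t^*+3$, regard $I$ as an arc of $\Real/P\mathbb{Z}$, and write
\[
x=r\big(\cos(2\pi\theta/P),\ \sin(2\pi\theta/P)\big).
\]
Take two cutoffs:
\begin{itemize}
\item $\chi$ equals one on the curve $\{(\theta,p(\theta),q(\theta)):\theta\in[0,t_1]\}$ and is supported in the set $\{\theta\in\mathrm{int}\,I,\ |r-p(\theta)|<\eps,\ |u-q(\theta)|<\eps\}$;
\item $d$ equals one on $\{\|x\|\le\rho,\ |u|\ge\eta\}$ and is supported in $\{\|x\|<\min\{m,\kappa(|u|)\}\}$.
\end{itemize}
With $N>\sup_{0<r\le\rho}L(r)/r$, define
\[
\dot\theta=1,\qquad \dot r=-F(r)+\chi(\theta,r,u)\big[F(r)+\dot p(\theta)\big]+N\,r\,d(x,u).
\]
Since $F$ is linear near zero, this is a $\mathcal{C}^\infty$ system on $\Real^2$. Its state stays bounded for every input.

We verify (\ref{eq:iss}), with $U$ as above. Put $r_U=\min\{m,\kappa(U)\}$. For $r_U\le r\le m_0$ both cutoffs vanish, so $r$ cannot cross these levels upwards. If $r\le r_U$ somewhere on $[s,t]$, then $r(t)\le\kappa(U)$. Otherwise $d=0$ on $[s,t]$. Between two passages of $\theta$ through $I$ more than one unit of time elapses, and $r$ falls below $m$ and stays there. So the times at which $\chi>0$ belong to a single passage. If they form a null set, then $r(t)\le\phi_{t-s}(r(s))$. If not, (A) applies with $s_1,s_2$ their essential infimum and supremum and $\tau_i=\theta(s_i)$.

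Finally, $\theta=t$, $r=p(t)$, $z=q(t)$ solves the closed loop on $[0,t_1]$, with $r(0)=y_0$ and $z(0)=h_0$. By (B), its continuation has $z\to-\infty$. \hfill$\square$

\bigskip
{\it Proof of Theorem \ref{thm:exist}, part 1.} Let (\ref{eq:sg}) hold for $t\ge t_0$, and put $\bar h=\Psi(t_0)$. Since $\psi$ is monotone and $\Psi$ is finite, $\psi\to0$. Given $h'\in(0,\bar h)$, choose $T$ with $\Psi(T)\le h'$ and $\psi(T)<\kappa(h')$. Then choose $y'>0$ with $\beta(y',0)\le\beta(\psi(T),T)$.

For $h_0\in[h',\bar h]$ let $a\in[t_0,T]$ satisfy $\Psi(a)=h_0$. We show that $Y=\psi(a+\cdot)$, for which $H=\Psi(a+\cdot)$, is a barrier for $(y_0,h_0)$ whenever $y_0\le y'$. Let $t\ge a$, and let $s$ attain the minimum in (\ref{eq:sg}). If $s\ge a$, the barrier inequality at time $t-a$ is immediate. If $s<a$, then $\psi(t)\ge\kappa(h_0)$, so $t<T$. In this case
\[
\psi(t)\ge\beta(\psi(T),T)+\kappa(h_0)\ge\beta(y_0,t-a)+\kappa(h_0),
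\]
and the barrier inequality holds again.

Conversely, suppose that some extremal has $t^*=\infty$. Then
\[
Y(t)\le\beta(Y(0),t/2)+\kappa(H(t/2))\to0 .
\]
For large $t$ the minimum in (\ref{eq:F}) is therefore not attained by the first term. So $\psi=Y$, with $\Psi=H$, satisfies Condition \ref{cond:sg}. \hfill$\square$

\bigskip
{\it Proof of Theorem \ref{thm:exist}, part 2.} By part 1, the construction (\ref{eq:scalar}) is available for every point $(0,h_0)$, always with the same $L$. We define $f$ inductively on stages $[T_{j-1},T_j)$, $j\ge1$, with $T_0=0$.

Suppose that $f$ has been defined up to time $T_{j-1}$. The flow map of the closed loop from time $0$ to time $T_{j-1}$ is injective and locally bi-Lipschitz. So the initial states with $z(T_{j-1})=0$ form a null set. Hence there is $\ell_j>0$ such that the set $Z_j$ of initial states in $[-j,j]^2$ with $|z(T_{j-1})|<2\ell_j$ has measure less than $2^{-j}$. Let $R_j$ bound $|x(T_{j-1})|$ for initial states in $[-j,j]^2$.

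Carry out Steps 1--3 above for the point $(0,\ell_j)$, with $K=K_j$ so large that $2\gamma(R_j)/K_j\le\ell_j$. Denote the resulting objects by $f_j$, $F_j$, $\chi_j$ and $m_j$. Stage $j$ has three parts:
\[
f=-F_j\ \text{ for time }2/K_j,\qquad f=f_j\ \text{ for time }P_j,\qquad f=-F_j\ \text{ for time }2/K_j .
\]
After the first part, the solutions that started in the compact set $[-j,j]^2\setminus Z_j$ have $|x|\le m_j$ and $|z|\ge\ell_j$. By (C), continuous dependence on initial data, and monotonicity of $z$, we can choose $P_j\ge1$ so that all of them have $z(T_j)<-j$. By the Borel--Cantelli lemma, almost every initial state lies in $[-j,j]^2\setminus Z_j$ for all large $j$. For these states $z\to-\infty$.

It remains to verify (\ref{eq:iss}). As in Step 3, we may suppose that on $[s,t]$ the terms containing $d$ vanish and $|x|$ is non-increasing. If the terms containing the $\chi_j$ vanish almost everywhere, then $|x(t)|\le\phi_{t-s}(|x(s)|)$.

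Otherwise, for some $j$, we have $\chi_j>0$ on a subset of $[s,t]$ of positive measure that lies in the middle part of stage $j$. At those times $|x|>m_j$. So $s$ belongs to stage $j$, since otherwise the first part of that stage would have brought $|x|$ below $m_j$. In particular, $j$ is unique. If $t\ge T_j$, the last part of the stage ensures that $|x|<m_j$ on $[T_j,t]$. Therefore (A), with the data of stage $j$, applies exactly as in Step 3. \hfill$\square$

\bigskip
{\it Proof of Theorem \ref{thm:power}.} The function $\mu(E_\mu(T)-b(T))_+^\nu$ vanishes for $\mu\ge\Lambda$ and is at most $\mu$. For $\mu$ in a compact subset of $(0,\infty)$ it tends to zero uniformly as $T\to0$ or $T\to\infty$. It is positive if $b(T)<1$ and $\mu$ is small. So the maximum in (\ref{eq:Gamma}) is attained and is positive.

Suppose that $Dc^\nu\le\Gamma$, and let $(\mu,T)$ attain the maximum. For $\psi=E_\mu$ we have $\Psi=D\psi^\nu/(\mu\nu)$. If $t=s+T\psi(s)^{-\alpha}$, then
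\[
\beta(\psi(s),t-s)+\kappa(\Psi(s))=\psi(s)\Big[b(T)+c\Big(\frac{D}{\mu\nu}\Big)^{1/\nu}\Big]\le\psi(s)E_\mu(T)=\psi(t).
\]
Every $t\ge T$ arises in this way, so Condition \ref{cond:sg} holds.

Conversely, let Condition \ref{cond:sg} hold. By Theorem \ref{thm:exist} some extremal has $t^*=\infty$. Put $w=DY^\nu/(\nu H)$ and $\mu=\liminf_{t\to\infty}w(t)$. Since $Y\ge\kappa(H)$, we have $\mu>0$. For $0<\mu'<\mu$ let
\[
V=(\mu'\nu H/D)^{1/\nu}=(\mu'/w)^{1/\nu}\,Y .
\]
For large times $V\le Y$ and $\dot V=-wY^\alpha V\le-\mu'V^{1+\alpha}$. Hence, for large $s$ and all $t\ge s$,
\begin{equation}\label{eq:V}
V(t)\le V(s)\,E_{\mu'}\big(V(s)^\alpha(t-s)\big).
\end{equation}

First, $\mu$ is finite. By Lemma \ref{lem:ext}, $Y\ge\underline Y$, where $\underline Y$ is a positive solution of $\dot r=-\Lambda r^{1+\alpha}$. So $H\ge D\underline Y^\nu/(\Lambda\nu)$. If $\mu'>\Lambda$ were possible, this would give $V\ge\underline Y$, which contradicts (\ref{eq:V}) for large $t$. Hence $\mu\le\Lambda$.

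Now take $t_k\to\infty$ with $w(t_k)\to\mu$. Since $Y\to0$, for large $k$ the value $Y(t_k)$ equals the inner minimum in (\ref{eq:F}). Let $s_k$ attain it. As $\kappa(H(s_k))\le Y(t_k)$, we have $s_k\to\infty$. With $T_k=V(s_k)^\alpha(t_k-s_k)$, the inequality $V\le Y$ and (\ref{eq:V}) give
\[
V(s_k)\Big[b(T_k)+c\Big(\frac{D}{\mu'\nu}\Big)^{1/\nu}\Big]\le Y(t_k)\le\Big(\frac{w(t_k)}{\mu'}\Big)^{1/\nu}V(s_k)\,E_{\mu'}(T_k).
\]
Since $E_{\mu'}\le1$ and $E_{\mu'}-b\le(\Gamma/(\mu'\nu))^{1/\nu}$, it follows that
\[
c\Big(\frac{D}{\mu'\nu}\Big)^{1/\nu}\le\Big(\frac{\Gamma}{\mu'\nu}\Big)^{1/\nu}+\Big(\frac{w(t_k)}{\mu'}\Big)^{1/\nu}-1 .
\]
Letting $k\to\infty$ and then $\mu'\to\mu$, we obtain $Dc^\nu\le\Gamma$. \hfill$\square$

\bigskip
{\it Proof of Theorem \ref{thm:linear}, part 1.} Take $Y(t)=\mu h_0e^{-\mu t}/D$, so that $H(t)=h_0e^{-\mu t}$. For $t\ge T$ the barrier inequality holds with $s=t-T$. For $t\le T$ it holds through the first term of (\ref{eq:F}), by (\ref{eq:cone}). The numerator in (\ref{eq:cone}) is at least $\mu b(T)/D>0$. The remaining assertions are (\ref{eq:comp}). \hfill$\square$

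\bigskip
{\it Proof of Theorem \ref{thm:linear}, part 2.} For $K\ge\Lambda$ put $b_K(t)=\inf_{s\ge0}b(s)e^{K|t-s|}$. Then
\begin{equation}\label{eq:bK}
e^{-\Lambda t}\le b_K(t)\le b(t),\qquad b_K(t+\sigma)\ge e^{-K\sigma}b_K(t)\quad(\sigma\ge0).
\end{equation}
As $K\to\infty$, $b_K\to b$ uniformly on bounded intervals, and hence on $\Real_+$ because $b\to0$. Let $\Gamma_K=\sup_{\mu>0,\,t\ge0}\mu(e^{-\mu t}-b_K(t))$. Only $\mu\le\Lambda$ contributes, so $\Gamma_K\to\Gamma$. Fix $K$ with $\Gamma_K<cD$, and fix $0<\eta<\min\{K,1/2\}$ with $3\eta\le cD-\Gamma_K$.

Let $\varpi$ be a smooth periodic function on $\Real$ with range $[2\eta,K+1]$. Take its period so long that $\eps=\max|\varpi'|$ satisfies
\[
\eps K<2\eta^2,\qquad \eps\ln\frac{K+2}{cD}\le\eta .
\]
For $\xi\in\Real$ and $w\ge0$ define
\[
a(\xi,w)=\min\Big\{K,\ \ \varpi(\xi)-\eta+\frac K\eta\big(w-\varpi(\xi)\big)_+,\ \ \eta+\frac K\eta(w-2\eta)\Big\}.
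\]
This function is bounded and Lipschitz, and it has the following properties:
\begin{itemize}
\item[(i)] $a=K$ if $w\ge\varpi(\xi)+\eta$;
\item[(ii)] $a\ge\eta$ if $w\ge2\eta$, and $a\ge\min\{K,\varpi(\xi)-\eta\}$ if $w\ge3\eta$;
\item[(iii)] $a\le w-\eta$ if $w\le2\eta$ or $w=\varpi(\xi)$.
\end{itemize}
Set
\[
g(x,u)=-x\,a\big(\ln|x|,\ D|x|/|u|\big),\qquad g(x,0)=-Kx,\qquad g(0,u)=0 .
\]
The function $g$ is continuous. Away from the axes its partial derivatives are $-a-a_\xi-wa_w$ and $\pm w^2a_w/D$ almost everywhere. They are bounded because $a=K$ for $w\ge K+2$. So $g$ is globally Lipschitz.

\medskip
{\it The estimate (\ref{eq:iss}).} Let $U=\|u\|_{\infty,[0,t]}$. We show that $|x(t)|\le b_K(t)|x(0)|+cU$. If $U=0$, then $|x(t)|=e^{-Kt}|x(0)|$ and (\ref{eq:bK}) suffices. Let $U>0$, and put $\xi=\ln|x|$ and $v=D|x|/U$. Then $v\le w=D|x|/|u|$, and we must prove that
\[
v(t)\le b_K(t)v(0)+cD .
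\]
We may suppose that $v(t)>cD$. Since $cD>3\eta$, (ii) shows that $v$ exceeds $cD$ and decreases on all of $[0,t]$.

As long as $v>\varpi(\xi)+\eta$ we have $a=K$, by (i). If this lasts until time $t$, we are done. Otherwise the second inequality in (\ref{eq:bK}) allows us to discard this initial interval, and to assume that $v(0)\le\varpi(\xi(0))+\eta\le K+2$.

Then $\xi$ changes by at most $\ln((K+2)/(cD))$ on $[0,t]$, so $\varpi(\xi)\ge v(0)-2\eta$ there. By (ii),
\[
a\ge\mu:=\min\{K,\ v(0)-3\eta\}>0 .
\]
If $\mu=K$, we are done as before. Otherwise
\[
v(t)\le v(0)e^{-\mu t}\le\mu e^{-\mu t}+3\eta\le\mu\,b_K(t)+\Gamma_K+3\eta\le b_K(t)v(0)+cD .
\]

\medskip
{\it The closed loop.} If $x(0)\ne0$, then $x$ never vanishes, because $a$ is bounded. Suppose that $z>0$ for all times. The variables $\xi=\ln|x|$ and $w=D|x|/z$ satisfy
\[
\dot\xi=-a,\qquad \dot w=w(w-a).
\]
By (iii), $w\ge2\eta$ from some time on, and then $\dot\xi\le-\eta$ by (ii). So $\xi$ reaches a minimum point of $\varpi$, and at that moment $w\ge\varpi(\xi)$. This inequality persists, because on the curve $w=\varpi(\xi)$
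\[
\frac{d}{dt}\big(w-\varpi(\xi)\big)=w(w-a)+\varpi'(\xi)\,a\ge2\eta^2-\eps K>0 .
\]
Later $\xi$ reaches a maximum point of $\varpi$, and then $w\ge K+1$. Since $\dot w\ge w(w-K)$, $w$ blows up in finite time, which is a contradiction.

Hence $z$, which is strictly decreasing, eventually satisfies $z\le-z_1$ for some $z_1>0$. By (iii), $|x|$ then increases whenever $D|x|<\eta z_1$. So $|x|$ is bounded away from zero, and $z\to-\infty$. \hfill$\square$

\bigskip
{\it Proof of Proposition \ref{prop:c1}.} By (\ref{eq:iss}), $f(0,0)=0$. Let $A$ and $B$ be the derivatives of $f$ at the origin with respect to $x$ and $u$. Apply (\ref{eq:iss}) to small initial states with $u=0$, and to small constant inputs with $x(0)=0$. In the limit this gives
\[
\|e^{At}\|\le e^{-\lambda t},\qquad \Big\|\int_0^te^{As}B\,ds\Big\|\le c .
\]
Thus $\zeta^TA\zeta\le-\lambda\|\zeta\|^2$ for all $\zeta$, and $v=-A^{-1}B$ satisfies $\|v\|\le c$. Along a trajectory, $\zeta=x-vh$ obeys
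\[
\dot\zeta=A\zeta-v\dot h+o(\|x\|+|h|).
\]
If $h>0$ and $ch\le\|\zeta\|\le(1+\eps)ch$, then $|\dot h|\le D\|x\|\le(2+\eps)cDh$. Almost everywhere on this set,
\[
\frac{d}{dt}\big(\|\zeta\|-ch\big)\le ch\,\big[-\lambda+2(2+\eps)cD\big]+o(h).
\]
Since $cD<\lambda/4$, the right-hand side is negative for $0<h\le\bar h$ if $\eps$ and $\bar h$ are small. So the inequality $\|\zeta\|\le ch$ persists for as long as $h>0$. It implies $\dot h\ge-2cDh$, and hence $h$ stays positive. \hfill$\square$

\end{document}
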